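\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ad}{\operatorname{ad}}

\title{Submaximal numbers of conformal Killing tensors\\ and higher symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
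Minkowski space has $84$ independent conformal Killing tensors of rank two. We prove that a four-dimensional spacetime which is not conformally flat has at most $36$, and that this bound is sharp. For every dimension $n\ge4$ and every rank, we then give an explicit formula for the largest number of conformal Killing tensors of a pseudo-Riemannian manifold that is not conformally flat. It is attained in each signature $(p,q)$ with $p,q\ge2$. The extremal metrics are quotients of flat space of dimension $n+1$, and their conformal Killing tensors are computed by reduction of the minimal nilpotent orbit of $\fso(n+3)$. We show that the tensors so obtained can all be quantized. This gives the corresponding sharp bounds for higher symmetries of the Yamabe operator.
\end{abstract}

\section{Introduction}

This article is about the number of polynomial first integrals that the null geodesic flow of a curved conformal structure can have, and about the same question for symmetries of the conformal Laplacian.

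Let $(M,g)$ be a smooth connected pseudo-Riemannian manifold of dimension $n\ge4$, and let $\cK_k(g)$ be its space of trace-free conformal Killing tensors of rank $k$. The dimension of this space is largest for flat space, where it equals
\begin{equation}
d_k(n)=\frac{(n+k-3)!\,(n+k-2)!\,(n+2k-2)(n+2k-1)(n+2k)}{k!\,(k+1)!\,(n-2)!\,n!},
\end{equation}
see \cite{Eas}. The \emph{gap problem} asks for the largest value of $\dim\cK_k(g)$ among metrics that are not conformally flat. Our first result concerns the case of most interest in general relativity.

\begin{thm}\label{ThmLor}
If a four-dimensional Lorentzian metric $g$ is not conformally flat, then $\dim\cK_2(g)\le36$. Equality holds for
\begin{equation}\label{LorModel}
2\,du\,dv+dx^2+dy^2-\frac{(u\,dx-x\,du)^2}{1+u^2}.
\end{equation}
\end{thm}

The second covers all dimensions and ranks. The integers $s_k(n)$ in its statement are given by the explicit generating function (\ref{Hilb}) below.

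\begin{thm}\label{ThmAll}
If $n\ge4$ and $g$ is not conformally flat, then $\dim\cK_k(g)\le s_k(n)$ for all $k$. In each signature $(p,q)$ with $p,q\ge2$, a single metric gives equality for all $k$.
\end{thm}

Here are some values.
\begin{equation}\label{Table}
\begin{array}{|c||c|c|c|c|c|}
\hline
(n,k)&(4,1)&(4,2)&(4,3)&(5,2)&(6,2)\\
\hline\hline
d_k(n)&15&84&300&168&300\\
\hline
s_k(n)&9&44&149&85&151\\
\hline
\end{array}
\end{equation}

Let $\cS_k(g)$ be the space of higher symmetries of order at most $k$ of the Yamabe operator, modulo trivial ones. On a curved manifold a conformal Killing tensor need not be the symbol of a symmetry \cite{MRS}. We will see that there is no obstruction for the extremal metrics.

\begin{thm}\label{ThmSym}
Suppose that $n\ge4$ and that $g$ is not conformally flat.

(i) One has $\dim\cS_k(g)\le s_0(n)+\dots+s_k(n)$. This is sharp for every $k$ in each signature with $p,q\ge2$.

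(ii) If $g$ is Lorentzian and $n=4$, then $\dim\cS_2(g)\le44$, and this is sharp.
\end{thm}

\begin{rmk}
For $k=1$ the gap problem was solved by Kruglikov and The \cite{KT} when $p,q\ge2$, and by Doubrov and The \cite{DT} in the other signatures. The extremal metric of Theorem \ref{ThmAll} is the model of \cite{KT}. Gregorovi\v c and \v Silhan \cite{GS} solved the gap problem for almost Einstein scales, and raised it for the other overdetermined invariant equations, of which the conformal Killing equations form one family. Moy \cite{Moy} treats such an equation in Grassmannian geometry. The closest result to Theorem \ref{ThmLor} is due to Gregorovi\v c and Zalabov\'a \cite{GZ}. They determined the rank two conformal Killing tensors of homogeneous plane waves in dimension four, and found waves with nine irreducible ones.
\end{rmk}

\begin{rmk}
The scaling argument that starts our upper bounds is Penrose's plane wave limit \cite{Pen}, or a variant of it with other weights. Twisted Kaluza--Klein quotients of flat space are familiar in physics, see \cite{FS}. For Theorem \ref{ThmSym} we use the conformally equivariant quantization of Duval, Lecomte and Ovsienko \cite{DO,DLO}, whose relation to higher symmetries was found by Michel \cite{Mic}.
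\end{rmk}

Section \ref{SecDef} contains the definitions and the facts about flat space that we quote. In Section \ref{SecModels} we introduce the extremal metrics and state the explicit formul{\ae}, and Section \ref{SecEx} gives examples. The technical work is done in Section \ref{SecRed}, on the reduction of the minimal orbit, and in Section \ref{SecLeg}, on plane waves and Legendrian curves. The main theorems are proved in Section \ref{SecProofs}.

\section{Conformal Killing tensors and symmetries}\label{SecDef}

\subsection{Definitions}

We identify symmetric contravariant tensors with functions on $T^*M$ that are polynomial in the momenta $\xi$. In particular a vector field is also viewed as a function linear in $\xi$. Put $H=g^{ij}\xi_i\xi_j$.

\begin{defi}
A \emph{conformal Killing tensor} of rank $k$ is a symbol $P$, homogeneous of degree $k$ in $\xi$ and taken modulo $H$, such that $\{H,P\}$ is divisible by $H$.
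\end{defi}

Each class has a unique trace-free representative. The equation is equivalent to that of parallel sections for a linear connection \cite{BCEG,HSSS}. Hence $\cK_k(g)$ is finite-dimensional, and a solution is determined by its Taylor series at any point.

\begin{defi}
Let $\Delta_Y=\Delta_g-\frac{n-2}{4(n-1)}\mathrm{Scal}$ be the Yamabe operator. A \emph{symmetry} is a differential operator $D$ such that $\Delta_YD=D'\Delta_Y$ for some differential operator $D'$. Symmetries are taken modulo operators $D''\Delta_Y$, and $\cS_k(g)$ consists of the classes that have a representative of order at most $k$.
\end{defi}

Taking principal symbols in $[\Delta_Y,D]=(D'-D)\Delta_Y$ shows that the symbol of $D$ is a conformal Killing tensor. If this symbol is divisible by $H$, the order of $D$ can be lowered within its class. We thus have injections
\begin{equation}\label{SymbolMap}
\cS_k(g)/\cS_{k-1}(g)\hookrightarrow\cK_k(g).
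\end{equation}
All these equations are real, so we may count complex solutions, and we will do so.

\subsection{The flat case}\label{SecFlat}

Consider flat space $\bbC^m$, $m\ge4$, with Hamiltonian $\widetilde H$ and Laplacian $\widetilde\Delta$. Let $E=\bbC e_-\oplus\bbC^m\oplus\bbC e_+$, where $e_\pm$ are null, orthogonal to $\bbC^m$, and $(e_+,e_-)=1$. The conformal algebra is $\fg=\fso(E)\cong\Lambda^2E\cong\fg^*$. Let
\[
\cO=\{a\wedge b:\ (a,a)=(a,b)=(b,b)=0\}
\]
be the closure of its minimal nilpotent orbit. It is an irreducible cone of dimension $2m-2$. The moment map sends $\{\widetilde H=0\}$ to $\cO$ by
\begin{equation}\label{Moment}
(x,\xi)\longmapsto\bigl(e_-+x-\tfrac12(x,x)e_+\bigr)\wedge\bigl(\xi-(x,\xi)e_+\bigr).
\end{equation}
We use the following known results.

\begin{enumerate}
\item[(F1)] Pull-back by (\ref{Moment}) identifies the graded ring $A=\bigoplus A_k=\bbC[\cO]$ with the algebra of conformal Killing tensors of flat space. The $\fg$-module $A_k$ is irreducible, with highest weight $(k,k,0,\dots,0)$ \cite{Eas,Mic}.
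\item[(F2)] The ring $A$ is Cohen--Macaulay \cite{Ram}.
\item[(F3)] For $X\in\fg$ put $L_X=X+\frac{m-2}{2m}\operatorname{div}X$. This is a symmetry of $\widetilde\Delta$. Conformally equivariant quantization, constructed in \cite{DO} for order two and in \cite{DLO} for all orders, assigns linearly to $P\in A_k$ an operator $\cQ(P)$ with polynomial coefficients and principal symbol $P$, such that $[L_X,\cQ(P)]=\cQ(X\cdot P)$. Each $\cQ(P)$ is a symmetry of $\widetilde\Delta$ \cite{Mic}.
\end{enumerate}

\subsection{Initial forms}

Give each coordinate $x^i$ an integer weight $w_i\ge0$. Give $dx^i$ the weight $w_i$, and $\xi_i$ the weight $-w_i$. Expand a tensor in a Taylor series in the coordinates of positive weight. Its \emph{initial form} is its nonzero homogeneous part of least weight. When all weights are positive, only formal series are involved, and we allow a complex linear change of coordinates before assigning the weights.

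\begin{lem}\label{LemInit}
Suppose that the initial form $g'$ of $g$ is a nondegenerate metric. Then $\dim\cK_k(g)$ is at most the dimension of the space of those rank $k$ conformal Killing tensors of $g'$ that are polynomial in the coordinates of positive weight.
\end{lem}

\begin{proof}
The initial form of $H$ is the Hamiltonian $H'$ of $g'$. Let $P\ne0$ satisfy $\operatorname{tr}_gP=0$ and $\{H,P\}=HQ$. Its Taylor series is nonzero, so it has an initial form $P'$. Since $H'$ is not a zero divisor, $Q$ has no term of weight less than that of $P'$. The lowest parts of the two equations therefore say that $P'$ is a trace-free conformal Killing tensor of $g'$. Finally, the initial forms span the graded space associated with the weight filtration of $\cK_k(g)$, which has the same dimension as $\cK_k(g)$.
\end{proof}

\section{Explicit formul{\ae} for the extremal metrics}\label{SecModels}

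\subsection{Two twists of flat space}

Let $g_0$ be a flat metric on $\bbR^n$, $n\ge4$, with Hamiltonian $H_0$. For a Killing field $Z$ of $g_0$ put
\begin{equation}\label{gZ}
H_Z=H_0+Z^2,\qquad g_Z=g_0-\frac{g_0(Z,\cdot)^2}{1+g_0(Z,Z)}.
\end{equation}
Then $H_Z$ is the Hamiltonian of $g_Z$. We need two cases, in both of which $Z$ is linear and nilpotent.

\medskip\noindent
\textbf{Model I} (signature $(p,q)$ with $p,q\ge2$):
\[
g_0=2\,dx^1dy_1+2\,dx^2dy_2+\sum_{i=1}^{n-4}\pm(dw^i)^2,\qquad
Z=x^1\partial_{y_2}-x^2\partial_{y_1}.
\]
Here $Z$ is null and $g_Z=g_0-(x^1dx^2-x^2dx^1)^2$.

\medskip\noindent
\textbf{Model II} (Lorentzian signature):
\[
g_0=2\,du\,dv+\sum_{i=1}^{n-2}(dx^i)^2,\qquad Z=u\,\partial_{x^1}-x^1\partial_v.
\]
For $n=4$ this gives (\ref{LorModel}).

\medskip
Neither model is conformally flat. Indeed, the curvature at the origin is a nonzero multiple of $(dx^1\wedge dx^2)^2$, respectively $(du\wedge dx^1)^2$, and both tensors have a nonzero Weyl part. Model I is homogeneous of weight $4$ for the weights
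\begin{equation}\label{Weights}
x^1,x^2:\ 1,\qquad w^i:\ 2,\qquad y_1,y_2:\ 3.
\end{equation}
Model II is homogeneous of weight $2$ when $u,x^i,v$ have weights $0,1,2$. In both cases the scalar curvature is a smooth homogeneous function of negative weight, so it vanishes.

\subsection{Their conformal Killing tensors}

From now on $E,\fg,\cO,A$ refer to dimension $m=n+1$ and to the flat metric $g_0+d\theta^2$. Consider its Killing field
\[
K=\partial_\theta-Z\in\fg=\fso(n+3).
\]
It acts nilpotently on $E$, with Jordan type $(3,2,2,1^{n-4})$ in Model I and $(3,3,1^{n-3})$ in Model II. Complete it to an $\fsl_2$-triple $(K,h,f)$, with $[h,K]=2K$. The characters $\sigma_j(\zeta)=\operatorname{tr}(\zeta^h\,|\,S^jE)$ are given by
\begin{equation}\label{sigma}
\Bigl(\sum_j\sigma_jt^j\Bigr)^{-1}=
\begin{cases}
(1-t)^{n-3}\prod_\pm(1-t\zeta^{\pm1})^2(1-t\zeta^{\pm2})&\text{in Model I},\\[2pt]
(1-t)^{n-1}\prod_\pm(1-t\zeta^{\pm2})^2&\text{in Model II},
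\end{cases}
\end{equation}
with $\sigma_j=0$ for $j<0$. By (F1) and the orthogonal Jacobi--Trudi formula \cite[Lecture 24]{FH}, the character of $A_k$ is
\begin{equation}\label{chi}
\chi_k=(\sigma_k-\sigma_{k-2})(\sigma_k-\sigma_{k-4})-(\sigma_{k+1}-\sigma_{k-3})(\sigma_{k-1}-\sigma_{k-3}).
\end{equation}
Write $\operatorname{CT}$ for the constant term in $\zeta$, taken in each coefficient of a power series in $t$.

\begin{thm}\label{ThmModel}
In either model, let $\cR=\bigoplus\cR_k$ be the algebra of conformal Killing tensors of $g_Z$ that have a representative with polynomial coefficients.

(i) The graded algebra $\cR$ is isomorphic to the algebra $(A/KA)^K$ of $K$-invariants in $A/KA$.

(ii) Its Hilbert series is
\begin{equation}\label{Hilb}
\sum_k\dim\cR_k\,t^k=\operatorname{CT}\left[(1+\zeta)\,
\frac{(1-t)(1-t\zeta^2)(1-t\zeta^{-2})}{(1-t\zeta)(1-t\zeta^{-1})}\sum_k\chi_k(\zeta)\,t^k\right].
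\end{equation}

(iii) Every element of $\cR_k$ is the principal symbol of a symmetry of the Yamabe operator of $g_Z$.
\end{thm}

The proof occupies Section \ref{SecRed}.

\begin{defi}
The integer $s_k(n)$ is the coefficient of $t^k$ on the right of (\ref{Hilb}) for Model I.
\end{defi}

\section{Examples}\label{SecEx}

\subsection{Low ranks}\label{SecLow}

Let $\mu_i(t)$ be the sum of the coefficients of $\zeta^i$ and $\zeta^{i+1}$ in $\sum\chi_kt^k$. Since $(1-t^2)/\prod_\pm(1-t\zeta^{\pm1})=\sum_it^{|i|}\zeta^i$, the right side of (\ref{Hilb}) equals
\begin{equation}\label{Hilb2}
(1-t^3)\mu_0+t^3(1-t)\mu_1-(1-t)(1-t^3)\sum_{i\ge2}t^{i-1}\mu_i.
\end{equation}
In particular $\dim\cR_1=[t]\mu_0$ and $\dim\cR_2=[t^2]\mu_0-[t]\mu_2$.

For Model I we recover the value $s_1(n)=\binom{n-1}2+6$ of \cite{KT}, and we find
\[
s_2(n)=2\binom{n-3}4+7\binom{n-3}3+18\binom{n-3}2+23(n-3)+21.
\]

For Model II with $n=4$ only even powers of $\zeta$ occur. The coefficients of $1,\zeta^{\pm2},\zeta^{\pm4},\dots$ in $\sigma_1,\sigma_2,\sigma_3$ are
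\[
(3,2),\qquad(10,6,3),\qquad(22,18,9,4).
\]
Those of $\chi_1=\sigma_1^2-\sigma_2$ are $(7,6,1)$. The constant term of $\chi_2=\sigma_2^2-\sigma_2-\sigma_1\sigma_3$ is $190-10-138=42$. Hence
\begin{equation}\label{ThirtySix}
\dim\cR_1=7,\qquad\dim\cR_2=42-6=36.
\end{equation}

\subsection{High ranks}

Curvature removes a fixed proportion of the conformal Killing tensors, however large the rank.

\begin{cor}\label{CorGap}
If $0\le l<3k/8$, then $s_k(n)\le d_k(n)-d_l(n)$. Consequently
\[
\limsup_{k\to\infty}\frac{s_k(n)}{d_k(n)}\le1-(3/8)^{2n-3}.
\]
\end{cor}

This is proved in Section \ref{SecGapProof}.

\section{Reduction of the minimal orbit}\label{SecRed}

We prove the three parts of Theorem \ref{ThmModel} in turn.

\subsection{The classical reduction}

The polynomial change of coordinates $(x,\theta)\mapsto(e^{\theta Z}x,\theta)$ turns $K$ into $\partial_\theta$. The flow of $Z$ preserves $H_0$ and the flat Laplacian $\Delta_0$. So in the new coordinates
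\begin{equation}\label{Straight}
\widetilde H=H_0+(\xi_\theta+Z)^2,\qquad\widetilde\Delta=\Delta_0+(\partial_\theta+Z)^2.
\end{equation}
Let $\Gamma\subset T^*\bbC^{n+1}$ be the scheme $\{\widetilde H=K=0\}$. By (\ref{Straight}),
\[
\bbC[\Gamma]=\bbC[\theta]\otimes\bbC[T^*\bbC^n]/(H_Z),
\]
and $\cR$ is the algebra of functions on $\Gamma$ invariant under the commuting Hamiltonian flows of $K$ and $\widetilde H$. Part (i) of Theorem \ref{ThmModel} therefore follows from the next lemma.

\begin{lem}
Pull-back by (\ref{Moment}) identifies $A/KA$ with the algebra of functions on $\Gamma$ invariant under the flow of $\widetilde H$.
\end{lem}

\begin{proof}
We use the flat coordinates. Let $\cO^\circ\subset\cO$ be the open set of bivectors whose contraction with $e_+$ is nonzero. Such a bivector can be written $a\wedge b$ with $(a,e_+)=1$ and $(b,e_+)=0$. Here $b$ is unique, and $a$ is unique up to adding multiples of $b$. These vectors have the form of the two factors in (\ref{Moment}). Thus (\ref{Moment}) makes $\{\widetilde H=0,\ \xi\ne0\}$ a principal bundle over $\cO^\circ$, whose additive structure group is the flow of $\widetilde H$. It is trivial where $\xi^i\ne0$, with section $x^i=0$.

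Let $\cO_K=\operatorname{Spec}(A/KA)$. Restricting the bundle, we see that the invariant functions on $\Gamma\cap\{\xi\ne0\}$ are the functions on $\cO_K\cap\cO^\circ$. The scheme $\Gamma$ is a complete intersection of dimension $2n$. By (F2), $\cO_K$ is Cohen--Macaulay of dimension $2n-1$. On both schemes, functions extend uniquely across closed subsets of codimension at least two. The set $\{\xi=0\}$ has dimension $n+1\le2n-2$. It remains to check that $\cO_K\setminus\cO^\circ$ has dimension at most $2n-3$.

A point of $\cO\setminus\cO^\circ$ has the form $\beta+e_+\wedge c$, with $\beta\in\Lambda^2\bbC^{n+1}$ and $c\in\bbC^{n+1}$. If $\beta=0$ then $c$ is null, which gives dimension $n$. Otherwise $\beta$ represents an isotropic plane of $\bbC^{n+1}$, and $c$ lies in this plane. Such bivectors $\beta$ form an irreducible variety of dimension $2n-4$ which spans $\Lambda^2\bbC^{n+1}$. The momentum of $\partial_\theta$ vanishes outside $\cO^\circ$, so the equation $K=0$ becomes the nontrivial condition $\langle Z,\beta\rangle=0$. This leaves dimension $(2n-5)+2=2n-3$.
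\end{proof}

\subsection{Counting the invariants}

\begin{lem}\label{LemFree}
There is a graded $\fsl_2$-submodule $B\subset A$ such that multiplication $B\otimes\bbC[K,h,f]\to A$ is bijective.
\end{lem}

\begin{proof}
We show that the common zero set of $K,h,f$ in $\cO$ has dimension at most $2n-3$. By (F2) these three functions then form a regular sequence. So $A$ is free over $\bbC[K,h,f]$, and any graded invariant complement $B$ to the ideal $(K,h,f)$ will do.

On the symplectic manifold $\cO\setminus0$, the differentials of $K,h,f$ are independent except at points fixed by a nonzero element of $\fsl_2$. It suffices to bound the dimension of this exceptional set. A line in $\fsl_2$ is conjugate to $\bbC h$ or to $\bbC K$. These two conjugacy classes have dimensions $2$ and $1$.

A decomposable bivector fixed by $h$ is a product of two weight vectors of opposite weights. The zero weight space of $E$ has dimension at most $n-1$, and its decomposable bivectors form a set of dimension at most $2n-5$. The other weight spaces have dimension at most $2$, and contribute dimension at most $3\le2n-5$.

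A decomposable bivector fixed by $K$ represents a $K$-stable plane. The planes in $\ker K$, which has dimension $n-1$, contribute at most $2n-5$. The others give bivectors $a\wedge Ka$, with $a$ a null vector in $\ker K^2$. This kernel has dimension at most $n+2$ and contains the unit vector in the $\theta$ direction. The bivector is unchanged when a multiple of $Ka$ is added to $a$. So these bivectors contribute at most $n\le2n-4$.

Adding $2$ in the first case and $1$ in the second gives at most $2n-3$.
\end{proof}

It follows that
\begin{equation}\label{Tensor}
A/KA\cong B\otimes\bbC[h,f].
\end{equation}
On the second factor $K$ acts by the derivation $f\mapsto h\mapsto0$. On polynomials of degree $d$ this is a single Jordan block, with basis
\begin{equation}\label{Block}
K^i\cdot f^d,\qquad0\le i\le d.
\end{equation}
As a graded vector space with the operator $K$, the quotient $A/KA$ is therefore isomorphic to the $\fsl_2$-module $B\otimes S(\bbC^2)$. By Lemma \ref{LemFree} the graded character of this module is
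\[
\frac{(1-t)(1-t\zeta^2)(1-t\zeta^{-2})}{(1-t\zeta)(1-t\zeta^{-1})}\sum_k\chi_kt^k.
\]
In a finite-dimensional $\fsl_2$-module, $\dim\ker K$ is the sum of the multiplicities of the weights $0$ and $-1$. This proves part (ii).

\subsection{The quantum reduction}

Let $\cD$ be the algebra of differential operators on $\bbC^{n+1}$ with polynomial coefficients. Using (\ref{Tensor}), (\ref{Block}) and (F3), define a linear map $\Theta:A/KA\to\cD$ by
\[
\Theta\bigl(b\otimes K^i\cdot f^d\bigr)=\cQ(b)\circ(\ad L_K)^i(L_f^d),\qquad b\in B,\quad0\le i\le d.
\]
Its values are symmetries of $\widetilde\Delta$. If $P$ has degree $k$, then $\Theta(P)$ has order at most $k$, and its symbol of order $k$ restricts to $P$ on $\Gamma$.

We have $L_K=K$, since $K$ is divergence-free. The element $(\ad K)^{d+1}f^d$ of $U(\fsl_2)$ has weight $2$. By the Poincar\'e--Birkhoff--Witt theorem it lies in $U(\fsl_2)K$. Together with the equivariance of $\cQ$, this gives
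\begin{equation}\label{Intertwine}
[K,\Theta(P)]\equiv\Theta(K\cdot P)\pmod{\cD K}.
\end{equation}

Let $P\in\cR_k=(A/KA)^K_k$, and use the coordinates of (\ref{Straight}). Write $\Theta(P)=D+D_1\partial_\theta$, where $D$ does not contain $\partial_\theta$. By (\ref{Intertwine}), the coefficients of $D$ do not depend on $\theta$. Apply the relation $\widetilde\Delta\,\Theta(P)\in\cD\widetilde\Delta$ to functions independent of $\theta$, and put $\theta=0$. We obtain
\[
\Box D=D'\Box,\qquad\Box=\Delta_0+Z^2,
\]
for some operator $D'$ on $\bbC^n$. The principal symbol of $D$ is $P$.

It remains to compare $\Box$ with $\Delta_Y$. Put $\rho=(1+g_0(Z,Z))^{1/4}$. The volume density of $g_Z$ is $\rho^{-2}$ times that of $g_0$. Hence $\rho\,\Box\,\rho^{-1}$ is a real operator, formally self-adjoint for $g_Z$, with principal symbol $H_Z$. It annihilates constants, because $\rho=1$ in Model I and $\rho$ depends only on $u$ in Model II. It is therefore the Laplacian of $g_Z$, which equals $\Delta_Y$ as the scalar curvature vanishes. Thus $\rho D\rho^{-1}$ is a symmetry of $\Delta_Y$ with symbol $P$. This proves part (iii).

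\section{Plane waves and Legendrian curves}\label{SecLeg}

\subsection{An equation on the Heisenberg group}

Let $(V,\omega)$ be a complex symplectic space of dimension four. Consider polynomials $\varphi(z,\tau)$ on $V\times\bbC$, graded by $\deg z=1$ and $\deg\tau=2$. For $\ell\in V$ put
\[
X_\ell=\partial_\ell+\omega(z,\ell)\partial_\tau,\qquad Y_\ell=\partial_\ell-\omega(z,\ell)\partial_\tau.
\]
Every $X_\ell$ commutes with every $Y_{\ell'}$. For a subset $C\subset\bbP(V)$ define
\[
T(C)=\bigoplus_jT_j(C)=\{\varphi:\ X_\ell^3\varphi=0\ \text{ for all }[\ell]\in C\}.
\]
The condition says that $\varphi(z+s\ell,\tau+s\,\omega(z,\ell))$ has degree at most two in $s$. The space $T(C)$ depends only on the Zariski closure of $C$, and each $Y_\ell$ maps $T_j$ to $T_{j-1}$.

\begin{defi}
Two smooth curves $\ell_\pm$ from a real open interval to $V$ form an \emph{admissible pair} if everywhere
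\[
\omega(\ell_\pm,\ell_\pm')=0,\quad\omega(\ell_\pm',\ell_\pm'')\ne0,\quad
\omega(\ell_+,\ell_-)=0,\quad\ell_-\notin\langle\ell_+,\ell_+'\rangle.
\]
\end{defi}

The first condition says that the curves are Legendrian. Differentiating it gives $\omega(\ell,\ell'')=0$ and $\omega(\ell,\ell''')=-\omega(\ell',\ell'')$ for $\ell=\ell_\pm$. So $\ell,\ell',\ell'',\ell'''$ is a basis of $V$, and the osculating plane at $\ell$ is $\ell^\perp$.

\begin{lem}\label{LemWave}
Let $g'=2\,du\,dv+\gamma_{ab}(u)\,dx^adx^b$ be a four-dimensional Lorentzian plane wave. Suppose that the Jacobi operator $R$ along $x=v=0$, acting on the $x$-directions, is nowhere a multiple of the identity. Then there is an admissible pair, with image $C\subset\bbP(V)$, such that the rank two conformal Killing tensors of $g'$ that are polynomial in $x,v$ embed in $T(C)$.
\end{lem}

\begin{proof}
Let $G(u)$ be the primitive of $\gamma^{-1}$ with $G(0)=0$. On the part $\xi_v=1$ of the null cone, put $\xi=(\xi_1,\xi_2)$, so that $\xi_u=-\frac12\gamma^{-1}(\xi,\xi)$. The functions
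\[
\xi,\qquad\eta=x-G(u)\xi,\qquad\tau=2v+x\cdot\xi
\]
are constant on null geodesics and label them. A conformal Killing tensor is determined by the function $\varphi(\xi,\eta,\tau)$ that it induces. Evaluating at $u=0$ shows that $\varphi$ is a polynomial.

Let $V$ be the space of complex pairs $z=(\xi,\eta)$, with $\omega(z,\tilde z)=\eta\cdot\tilde\xi-\xi\cdot\tilde\eta$. Fix $(u,x,v)$ and a complex covector $\epsilon\ne0$ with $\gamma^{-1}(\epsilon,\epsilon)=0$. When $\xi$ is replaced by $\xi+s\epsilon$, all momenta are affine in $s$, so the tensor has degree at most two in $s$. At the same time $(z,\tau)$ moves to $(z+s\ell,\tau+s\,\omega(z,\ell))$, where $\ell=(\epsilon,-G(u)\epsilon)$. Hence $X_\ell^3\varphi=0$. The two null directions $\epsilon$ give two curves $\ell_\pm(u)$.

To check admissibility, identify $z$ with the Jacobi field $J_z(u)=\eta+G(u)\xi$. Then $\omega$ is the Wronskian. After rescaling, $\ell_\pm(u)$ is the Jacobi field with value $0$ and derivative $e^\pm$ at $u$, where $e^\pm$ are parallel complex null vectors in the $x$-directions. Thus $\omega(z,\ell_\pm(u))=\gamma(J_z(u),e^\pm)$. Differentiating in $u$, with $J''=-RJ$, we find that the Cauchy data of $\ell_\pm,\ell_\pm',\ell_\pm''$ at $u$ are
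\[
(0,e^\pm),\qquad(-e^\pm,0),\qquad(0,-Re^\pm).
\]
Since $R$ is real, symmetric and not scalar, $\gamma(Re^\pm,e^\pm)\ne0$. The four conditions follow.
\end{proof}

The rest of this section proves the following bound.

\begin{pro}\label{Pro36}
If $C$ is the image of an admissible pair, then $\dim T(C)\le36$.
\end{pro}

\subsection{The equation in low degrees}

Let $I=\bigoplus I_j\subset\bbC[V]$ be the ideal of $C$. Every polynomial of degree at most two lies in $T$, so
\begin{equation}\label{Sixteen}
\dim(T_0\oplus T_1\oplus T_2)=1+4+11=16.
\end{equation}
Expanding in $s$ gives $T_3=I_3\oplus\tau V^*$. A polynomial $F+\tau Q+\alpha\tau^2$ of degree four lies in $T_4$ if and only if
\begin{equation}\label{Deg4}
F(\ell)=0,\qquad dF_\ell(z)+\omega(z,\ell)Q(\ell)=0
\end{equation}
for all $[\ell]\in C$ and $z\in V$. For a polynomial $F+\tau P+\tau^2\lambda$ of degree five, the conditions are
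\begin{equation}\label{Deg5}
\begin{gathered}
F(\ell)=0,\qquad dF_\ell=0,\qquad P(\ell)=0,\\
\tfrac12d^2F_\ell(z,z)+\omega(z,\ell)\,dP_\ell(z)+\omega(z,\ell)^2\lambda(\ell)=0.
\end{gathered}
\end{equation}
A polynomial killed by all $Y_\ell$ is constant. So $T_5=0$ implies $T_j=0$ for all $j\ge5$. By (\ref{Sixteen}), Proposition \ref{Pro36} will follow from
\begin{equation}\label{Goal}
\dim T_3\le11,\qquad\dim T_4\le9,\qquad T_5=0.
\end{equation}

\subsection{Degeneration to monomial curves}\label{SecMono}

Shrinking the interval can only enlarge $T$. By noetherianity we may assume that the Zariski closures of the images of $\ell_+$ and $\ell_-$ are the same on every subinterval. They are then irreducible, and neither lies in a plane. We replace $C$ by their union.

Consider a point of $\ell_+$, or, when $C$ is an algebraic curve, a point of its normalization. The osculating flag there consists of a line, a Lagrangian subspace, and the orthogonal of the line; at special points this follows by continuity. So we can choose coordinates $z_0,\dots,z_3$ on $V$, and rescale $\omega$ and $\tau$ by a common factor, so that the branch is
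\[
z_0=1,\qquad z_i=t^{n_i}+O(t^{n_i+1}),\qquad0<n_1<n_2<n_3,
\]
and $\omega=dz_0\wedge dz_3-\kappa\,dz_1\wedge dz_2$. The Legendrian condition gives $n_3=n_1+n_2$ and $\kappa=n_3/(n_2-n_1)$.

Give $z_0,z_1,z_2,z_3,\tau$ the weights $0,n_1,n_2,n_3,n_3$. The corresponding scalings permute the fields $X_\ell$, and also the fields $Y_\ell$, and they magnify the branch to the curve $(1,t^{n_1},t^{n_2},t^{n_3})$. Hence initial forms of elements of $I$ vanish on this monomial curve, and initial forms of elements of $T(C)$ lie in its space $T$.

Suppose that $C$ is a curve of degree at most four. It is irreducible, as each component has degree at least three. The plane $\ell_+^\perp$ osculates $C$ at $\ell_+$ and also contains $\ell_-$, so the degree is exactly four. By Pl\"ucker's formula the total ramification on a normalization of genus $g_C$ is $16+12(g_C-1)>0$. So there is a point with $(n_1,n_2,n_3)\ne(1,2,3)$. As $n_1+n_2=n_3\le4$, its orders are $(1,3,4)$. Therefore $\dim T(C)\le\dim T(C_4)$, where
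\[
C_4:\quad\ell(t)=(1,t,t^3,t^4),\qquad\kappa=2.
\]
The curve $C_4$ is the closure of the admissible pair $\ell(\pm t)$, $t>0$. It lies on exactly one quadric, namely $\Pi=z_0z_3-z_1z_2$.

If $C$ is not a curve of degree at most four, it lies on at most one quadric, because every quadric containing it is irreducible. We may therefore assume from now on:
\begin{equation}\label{Cases}
\begin{gathered}
\dim I_2\le1,\ \text{ and either }C=C_4\\
\text{or $C$ is not a curve of degree at most four.}
\end{gathered}
\end{equation}

\begin{lem}\label{LemQuartic}
One has $T_5(C_4)=0$.
\end{lem}

\begin{proof}
Let $F+\tau P+\tau^2\lambda$ satisfy (\ref{Deg5}). We may assume that it is homogeneous for the weights $0,1,3,4,4$. The quintic $F$ is singular along $C_4$. The three points $\ell(t)$ with a given value of $t^3\ne0$ are collinear, so $F$ vanishes on the line through them. These lines are dense in the quadric $\Pi=0$.

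Since $\omega(\ell(t),\ell(-t))=0$, (\ref{Deg5}) shows that $F$ vanishes to order three at both ends of the chord joining $\ell(t)$ and $\ell(-t)$. These chords are dense in the irreducible cubic surface $\Sigma=z_0z_2^2-z_1^2z_3=0$. Hence $F=\alpha\Pi\Sigma$.

Suppose that $\alpha\ne0$. The total weight is then $10$. There is no linear form of weight $2$, so $\lambda=0$. The cubics of weight $6$ in $I$ are the multiples of $\Sigma$, so $P=\beta\Sigma$. Now (\ref{Deg5}) reads
\[
d\Sigma_\ell\,\bigl(\alpha\,d\Pi_\ell+\beta\,\omega(\cdot,\ell)\bigr)=0.
\]
At $t=1$ we have $d\Sigma\ne0$, while $d\Pi=(1,-1,-1,1)$ and $\omega(\cdot,\ell)=(1,-2,2,-1)$ are independent. This is a contradiction.

Thus $F=0$ and $dP_\ell=-\lambda(\ell)\,\omega(\cdot,\ell)$. The cubic $P$ vanishes to order two at both ends of the same chords, so $P=\beta\Sigma$. If $\beta\ne0$, the weight is $10$ again, so $\lambda=0$ and $d\Sigma_\ell=0$, which is false. Hence $P=0$, and then $\lambda=0$.
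\end{proof}

\subsection{Degeneration to the twisted cubic}

No nonzero quadric $Q$ contains all the tangent lines of $\ell=\ell_+$. Indeed, differentiating $Q(\ell,\ell)=Q(\ell,\ell')=Q(\ell',\ell')=0$ gives $Q(\ell,\ell'')=Q(\ell,\ell''')=0$, so that the whole curve would lie in the kernel of $Q$. By (\ref{Cases}) we can thus choose a point of $\ell_+$ whose tangent line lies on no quadric of $I$.

Apply Section \ref{SecMono} at this point. The weights of $z_0,\dots,z_3,\tau$ are $0,1,2,3,3$, we have $\kappa=3$, and the limit curve is the twisted cubic $C_3=(1,t,t^2,t^3)$. The fields $Y$ along the coordinate axes are
\[
Y_0=\partial_0+z_3\partial_\tau,\quad Y_1=\partial_1-3z_2\partial_\tau,\quad
Y_2=\partial_2+3z_1\partial_\tau,\quad Y_3=\partial_3-z_0\partial_\tau.
\]

\begin{lem}\label{LemFive}
The initial form of a nonzero cubic in $I$ has weight at most $5$.
\end{lem}

\begin{proof}
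A cubic whose terms all have weight at least $6$ has the form $z_3Q+\alpha z_2^3$, where all terms of $Q$ have weight at least $3$. At the companion point $\ell_-$ we have $z_3=0$ and $z_2\ne0$. So $\alpha=0$ if the cubic lies in $I$. Then $Q\in I$, as no component of $C$ is planar. But $Q$ vanishes on the tangent line $z_2=z_3=0$, so $Q=0$.
\end{proof}

The operator $N=z_0\partial_1+2z_1\partial_2+3z_2\partial_3$ lowers weights by one. It belongs to the copy of $\fsl_2$ that preserves $C_3$, $\omega$ and $\tau$. Replace each $I_j$ and $T_j$ by its space of initial forms, and then take the limit in the Grassmannian under $e^{sN}$ as $s\to\infty$. Call the resulting spaces $\bar I_j$ and $\bar T_j$.

They have the same dimensions as $I_j$ and $T_j$, and they are $N$-stable. They are still graded by weight, because the scalings normalize the group $e^{sN}$. The following properties pass to the limit. The space $\bar I$ is an ideal vanishing on $C_3$, and
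\[
\bar T\subset T(C_3),\qquad Y_i\bar T_j\subset\bar T_{j-1},\qquad\bar T_3=\bar I_3\oplus\tau V^*.
\]
By Lemma \ref{LemFive},
\begin{equation}\label{NoSix}
\bar I_3\text{ contains no nonzero element of weight}\ge6.
\end{equation}

\subsection{Proof of Proposition \ref{Pro36}}

We check the three assertions of (\ref{Goal}). Put
\[
q=z_0z_2-z_1^2,\qquad r=z_0z_3-z_1z_2,\qquad c=z_0r-2z_1q,
\]
\[
\delta=z_0^2z_3^2-6z_0z_1z_2z_3+4z_0z_2^3+4z_1^3z_3-3z_1^2z_2^2.
\]

\medskip\noindent
\emph{Degree three.} There are $13$ cubic monomials of weight at most $5$. Vanishing on $C_3$ is one condition in each of the six weights. So $\dim\bar I_3\le7$ and $\dim T_3\le11$.

\medskip\noindent
\emph{Degree four.} The polynomial $\tau^2$ contributes one dimension. Consider $\varphi=F+\tau Q\in\bar T_4$ of weight $w$, so that $Q$ has weight $w-3$. If $Q=0$, then $F$ is singular along $C_3$ by (\ref{Deg4}).

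The weights $w\le5$ contribute at most $6$ dimensions in all. Indeed, $Q$ lies in the span of $z_0^2,z_0z_1,z_0z_2,z_1^2$. In the chart $z_0=1$ the functions $z_1,q,r$ are coordinates, and $C_3$ is $q=r=0$. A polynomial of weight at most $5$ that is singular along $C_3$ is a combination of $q^2$, $qr$ and $z_1q^2$. The last of these has degree five and cannot occur in a quartic.

If $w\ge6$, then (\ref{NoSix}) applied to $Y_0\varphi$ gives $\partial_0F=-z_3Q$. For $w=6$ the space of possible $Q$ has dimension two. If $Q=0$, then $F$ is a combination of $z_1^3z_3$ and $z_1^2z_2^2$ whose derivatives $\partial_3F$ and $\partial_2F$ vanish on $C_3$, so $F=0$. Thus $w=6$ contributes at most $2$.

For $w=7$ we also get $\partial_1F=3z_2Q$ from $Y_1\varphi$. Now $Q$ is a combination of $z_1z_3$ and $z_2^2$. Compatibility of the two equations forces $Q=\alpha z_2^2$, and then $F=\alpha z_2^2(3z_1z_2-z_0z_3)$. Since $F$ vanishes on $C_3$, we get $\alpha=0$.

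Finally, $N$ is injective on polynomials of degree four and weight greater than the middle weight $6$. As $\bar T_4$ is $N$-stable and has nothing in weight $7$, it has nothing in higher weights. Altogether $\dim T_4\le1+6+2=9$.

\medskip\noindent
\emph{Degree five.} Suppose that $T_5\ne0$. Then $\bar T_5$ contains a nonzero $\varphi=F+\tau P+\tau^2\lambda$ of some weight $w$ with $N\varphi=0$. By the classical theory of the binary cubic \cite{Olv}, the kernel of $N$ in $\bbC[V]$ is generated by $z_0,q,c,\delta$. Therefore $F$ is a multiple of one of
\[
z_0^5,\quad z_0^3q,\quad z_0^2c,\quad z_0q^2,\quad qc,\quad z_0\delta,
\]
whose weights are $0,2,3,4,5,6$. The cubic $P$ vanishes on $C_3$, so it is a multiple of $z_0q$ or of $c$. The form $\lambda$ is a multiple of $z_0$. In particular $w\le6$.

If $w\le4$, then $P=\lambda=0$, and by (\ref{Deg5}) the quintic $F$ vanishes to order three along $C_3$. It then vanishes on all chords of $C_3$, which are dense in $\bbP(V)$. So this case does not occur.

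If $w=6$, then $\varphi=\alpha z_0\delta+\beta\tau c+\gamma\tau^2z_0$, and (\ref{NoSix}) gives
\[
0=Y_0^2\varphi\big|_{\tau=0}=8\alpha z_2^3-(12\alpha+6\beta)z_1z_2z_3+(6\alpha+4\beta+2\gamma)z_0z_3^2.
\]
So this case does not occur either.

Hence $w=5$ and $\varphi=q(\alpha c+\beta\tau z_0)$. Equation (\ref{Deg5}) at $\ell=(1,0,0,0)$ gives $\alpha=\beta$. We may take $\varphi=q\psi$ with $\psi=c+\tau z_0$. One computes
\[
Y_0\psi=\tau+3r,\qquad Y_1\psi=-6q,\qquad Y_2\psi=Y_3\psi=0.
\]
Apply $Y_3Y_0$, $Y_2Y_0$, $Y_1^2$, $Y_1Y_0$ and $Y_0^2$ to $\varphi$, and put $\tau=0$. Up to nonzero factors, we obtain the following elements of $\bar I_3$:
\[
z_0q,\qquad2z_0r-z_1q,\qquad z_0r-20z_1q,\qquad2z_2q+z_1r,\qquad2z_3q+3z_2r.
\]
In particular $z_0q$, $z_0r$ and $z_1q$ lie in $\bar I$.

At every point of $\bbP(V)$ other than $(0:0:0:1)$, the localization of $\bar I$ now contains $q$ and $r$. This is clear if $z_0\ne0$. If $z_1\ne0$, use $z_1q$ and the fourth element. If $z_0=z_1=0$ and $z_2\ne0$, use the last two elements. So, away from one point, the scheme defined by $\bar I$ lies in the complete intersection $q=r=0$, which is a curve of degree four.

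The ideals $I$ and $\bar I$ have the same Hilbert function. Hence $C$ is a curve of degree at most four, and $C=C_4$ by (\ref{Cases}). This contradicts Lemma \ref{LemQuartic}. Thus $T_5=0$, and $\dim T\le16+11+9=36$. \qed

\section{Proofs of the main theorems}\label{SecProofs}

\subsection{Proof of Theorem \ref{ThmLor}}

Choose a point where the Weyl tensor is nonzero, and a null direction there that is not one of its at most four principal null directions. Along a short piece of the corresponding geodesic, the Jacobi operator on the two-dimensional screen space has nonzero trace-free part.

Embed this geodesic in a congruence of null geodesics orthogonal to a family of null hypersurfaces. As in \cite{Pen}, this gives coordinates in which the geodesic is $x=v=0$ and
\[
g=2\,dv\,(du+a\,dv+b_i\,dx^i)+\gamma_{ij}\,dx^idx^j.
\]
For the weights $0,1,2$ of $u,x^i,v$, the initial form of $g$ is the plane wave $2\,du\,dv+\gamma_{ij}(u,0,0)\,dx^idx^j$. It has the same Jacobi operator along the geodesic, because the terms $R_{uiuj}(u,0,0)\,du\,dx^i\,du\,dx^j$ of the curvature have weight $2$, like the metric. Lemma \ref{LemInit}, Lemma \ref{LemWave} and Proposition \ref{Pro36} give $\dim\cK_2(g)\le36$. Equality for (\ref{LorModel}) follows from (\ref{ThirtySix}). \qed

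\subsection{Proof of Theorem \ref{ThmAll}}

Choose a point where the Weyl tensor $W$ is nonzero. Consider the tensors $(a\wedge b)^{\otimes2}$, where $a,b$ span a complex isotropic plane. They span a nonzero submodule of the $\mathrm O(n,\bbC)$-module of Weyl tensors, which is irreducible for all $n\ge4$. So $W(a,b,a,b)\ne0$ for some such plane. On an isotropic plane this component of $W$ equals that of the Riemann tensor.

Take the Taylor series of $g$ in normal coordinates,
\[
g=g_0-\tfrac13R_{ikjl}\,x^kx^l\,dx^idx^j+O(|x|^3).
\]
Make a complex linear change of coordinates so that $g_0$ is as in Model I, with $\partial_{x^1}=a$ and $\partial_{x^2}=b$. Use the weights (\ref{Weights}). Then $g_0$ has weight $4$, and the remainder has weight at least $5$. A quadratic term has weight at least $4$, with equality only when it involves $x^1$ and $x^2$ alone. The initial form of $g$ is therefore
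\[
g_0+\alpha\,(x^1dx^2-x^2dx^1)^2,\qquad\alpha\ne0.
\]
Rescaling $x^i\mapsto sx^i$ and $y_i\mapsto y_i/s$ with $s\in\bbC^*$, we may take $\alpha=-1$. This is the complexification of Model I. Lemma \ref{LemInit} and Theorem \ref{ThmModel}(ii) give $\dim\cK_k(g)\le\dim\cR_k=s_k(n)$. For Model I itself $\cR_k\subset\cK_k(g_Z)$, so equality holds. \qed

\subsection{Proof of Theorem \ref{ThmSym}}

The upper bounds follow from (\ref{SymbolMap}) and Theorems \ref{ThmLor} and \ref{ThmAll}. In (ii) we also use that a four-dimensional Lorentzian metric which is not conformally flat has at most $7$ conformal Killing fields \cite{KT,DT}, so that the total is $1+7+36=44$. By Theorem \ref{ThmModel}(iii) and (\ref{ThirtySix}), the bounds are attained by Model I and Model II respectively. \qed

\subsection{Proof of Corollary \ref{CorGap}}\label{SecGapProof}

Use Model I with the weights (\ref{Weights}), and give $\theta$ the weight $2$. The fields $\partial_\theta$ and $Z$ lie in commuting $\fsl_2$-triples. Their neutral elements are $-2$ times the dilation field, and $x^i\partial_{x^i}-y_i\partial_{y_i}$. Take $h$ to be their sum. Then $-h$ is the weighted Euler field, so the weight of an element of $\cR$ is minus its $h$-eigenvalue.

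By (\ref{Tensor}), $(A/KA)_k$ is a sum of spaces $U\otimes\bbC[h,f]_d$, where $U\subset B_{k-d}$ is irreducible of highest weight $j$. The eigenvalues of $h$ on $\fg$ lie in $[-3,3]$, so $j\le3(k-d)$. On $\bbC[h,f]_d$ the operators $K$ and $h$ act as on $S^d\bbC^2$, with $h$ shifted by $-d$. By the Clebsch--Gordan rule, the kernel of $K$ in $U\otimes\bbC[h,f]_d$ has weights $2i-j$, where $0\le i\le\min(j,d)$. Since
\[
2i-j\le i\le\min\bigl(3(k-d),d\bigr)\le3k/4,
\]
all weights in $\cR_k$ are at most $3k/4$.

Take initial forms in $\cR_k$ for the ordinary degree, as in Lemma \ref{LemInit}. We obtain a subspace of $\cK_k(g_0)$ of dimension $s_k(n)$, whose weights are at most $3k/4$. By (F1) in dimension $n$, the algebra $\bigoplus\cK_l(g_0)$ is a domain generated by $\cK_1(g_0)$. The weights of $\cK_1(g_0)$ lie in $[-3,3]$, and it contains an element $b$ of weight $3$. The subspace $b^{k-l}\cK_l(g_0)$ has dimension $d_l(n)$, and its weights are at least $3k-6l>3k/4$. The two subspaces meet trivially, which proves the inequality. The limit statement follows because $d_k(n)$ is a polynomial of degree $2n-3$ in $k$. \qed

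\section{Conclusion and open questions}

For $n\ge4$ and $p,q\ge2$, the gap problem for conformal Killing tensors and for higher symmetries of the Yamabe operator now has an explicit answer in every rank and order. For four-dimensional spacetimes it is settled in rank and order two.

The bound $s_k(n)$ also holds for Riemannian and Lorentzian metrics, but Theorem \ref{ThmLor} shows that it need not be sharp there. We have not determined the sharp bounds for $k\ge2$ in the remaining cases of these signatures, nor in dimension three. Model II is a natural candidate for the Lorentzian maximum, and (\ref{Hilb}) gives a lower bound for that maximum for all $n$ and $k$. In dimension four, the arguments of Lemma \ref{LemWave} and Section \ref{SecMono} apply in every rank, with $X_\ell^{k+1}$ in place of $X_\ell^3$. What is missing is an estimate when the Zariski closure $C$ is not a quartic curve.

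\end{document}
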